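\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage,times}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\pE}{\mathop{\widetilde{\mathbb{E}}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sos}[1]{\left\lVert#1\right\rVert_{\mathrm{sos}}}
\newcommand{\spec}[1]{\lVert#1\rVert_{\mathrm{sp}}}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\Dev}{Dev}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{A Short Proof of Strong Refutation\\ for Random CSP without Literals}
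\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many random constraints does the sum-of-squares (SoS) algorithm need in order to bound the value of
a CSP by its $t$-wise independent value? Chan, d'Orsi and Xu showed that $n^{t/2}\ell^{1-t/2}$
constraints, times a logarithmic factor, suffice at degree $O(\ell)$, for every finite domain and every
distribution of relations.

We give a short, self-contained proof of their theorem. One argument covers even and odd $t$ and all
$\ell\le n$, and it loses no logarithmic factor. We sample a constant number of variables to select a
dominating polynomial, and we control that polynomial by counting walks in one Kikuchi matrix with
random complex phases.
\end{abstract}

\section{Introduction}

A random constraint satisfaction problem with many constraints is typically far from satisfiable.
Strong refutation asks for a certificate of this fact, and has been a basic problem of average-case
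complexity since the work of Feige \cite{Fei02}. For a Boolean predicate applied to uniformly random
literals, the SoS upper bounds of \cite{AOW15,RRS17} meet the lower bounds of \cite{KMOW17} up to
logarithmic factors. These upper bounds rely on the random signs that the literals provide. Problems
such as graph coloring have no such signs.

Chan, d'Orsi and Xu \cite{CdX26} settled the general case. Suppose each constraint draws its relation
$R\subseteq D^k$ from a distribution $\rho$. For a distribution $\nu$ on $D$, call a distribution $\mu$
on $D^k$ \emph{$t$-wise $\nu$-independent} if any $t$ of its coordinates have joint law $\nu^t$. The
\emph{$t$-wise independent value} is
\[
 \opt_t(\rho)\coloneqq\max_\nu\ \E_{R\sim\rho}\ \max\{\mu(R):\mu\text{ is $t$-wise $\nu$-independent}\}.
\]
Their main theorem \cite[Theorems 1.3 and 1.4]{CdX26} states that SoS of degree $2\ell+O_{k,|D|,\eps}(1)$
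certifies the bound $\opt_t(\rho)+\eps$, with high probability, once the expected number of constraints
satisfies
\begin{equation}\label{eq:old}
 m\ge\begin{cases}
  Cn^{t/2} & \text{for even $t$ and constant $\ell$,}\\
  Cn^{t/2}\ell^{1-t/2}\log n & \text{for even $t$ and $\ell\le\delta n$,}\\
  Cn^{t/2}\ell^{1-t/2}\sqrt{\log n} & \text{for odd $t$ and $\ell\le\delta n/\log n$,}
 \end{cases}
\end{equation}
for suitable constants $C$ and $\delta$. The proof combines global correlation rounding, a theorem on
repairing almost $t$-wise independent distributions, and a separate concentration argument for each
line of \eqref{eq:old}.

In this work, we prove the theorem by a single elementary argument. The only outside tools are linear
programming duality and textbook inequalities.

\subsection{Our Results}

\paragraph{Refutation with SoS}
Formal definitions are in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
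For any $k$-CSP $(D,\cR)$, any $2\le t\le k$ and any $\eps>0$, there are $K=K(k,|D|,\eps)$ and
$C=C(k,|D|,\eps)$ with the following property. Let $\rho$ be a distribution on $\cR$, let
$1\le\ell\le n$, and let
\begin{equation}\label{eq:density}
 m\ge C\,\ell\,(n/\ell)^{t/2}.
\end{equation}
Then with probability $1-o_n(1)$ over a $\rho$-random instance $\cI$ with $n$ variables and $m$ expected
constraints, every pseudo-expectation of degree $K+2\ell$ satisfies
\[ \pE\Val_\cI(x)\le\opt_t(\rho)+\eps. \]
\end{theorem}

The case $\ell=1$ implies \cite[Theorem 1.3]{CdX26}, and the general case implies
\cite[Theorem 1.4]{CdX26}. Both logarithmic factors in \eqref{eq:old} disappear. The proof gives
$K=O_{k,|D|}(\eps^{-2})$ and $C=O_{k,|D|}(\eps^{-12})$ for $\eps\le1$.

\paragraph{Running Time Independent of $\eps$}
The same lemmas give a certificate whose cost does not grow as $\eps$ shrinks.

\begin{theorem}\label{thm:alg}
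Fix $(D,\cR)$, $\rho$ and $2\le t\le k$. For $t\le\ell\le n$, there is an algorithm that, after reading
$m$ and an instance $\cI$, runs in time $O_{k,|D|}(n^{O(\ell)})$ and outputs a number $\eta'$ such that
always $\opt(\cI)\le\opt_t(\rho)+\eta'$. For every $\eps>0$, if \eqref{eq:density} holds with
$C=C(k,|D|,\eps)$, then $\eta'\le\eps$ with probability $1-o_n(1)$ over a $\rho$-random instance.
\end{theorem}

At the density assumed in \cite[Theorem 1.5]{CdX26}, condition \eqref{eq:density} holds with
$C\to\infty$. Hence $\eta'=o_n(1)$ with high probability, which implies the guarantee stated there. Our
algorithm solves semidefinite programs where theirs computes eigenvalues. The matching lower bounds
\cite[Theorems 1.1 and 1.2]{CdX26} are separate results, and we do not reprove them.

\subsection{Related Work}

Dominating polynomials were used for refutation in \cite{AOW15}. The idea of taking one for each
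marginal $\nu$ comes from the spectral algorithm of \cite{CdX26}; we show that it also works inside SoS.
Learning about an assignment from a constant-size sample goes back to algorithms for dense CSPs
\cite{AKK99}, and our Lemma~\ref{lem:sample} is a finite de Finetti theorem in the spirit of
\cite{DF80}.

The closest work to our norm bound is by Schmidhuber and Hastings \cite{SH26}. They first removed the
logarithm from the refutation tradeoff, for random $k$-XOR and for predicates with uniformly random
literals, in the range $\ell\log n\le n^{1-\delta}$. Their dependence on $\eps$ is $\eps^{-2}$, which is
better than ours. The accounting in Section~\ref{sec:norm} is the one they introduced: a step that
closes an edge has $O(\ell+\kappa)$ choices, where $\kappa$ counts revisited variables, and revisits are
paid for by their small probability. They carry it out with a parity argument and with degree-normalized
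matrices that differ for even and odd arity. Here complex phases reduce the bound $\ell+\kappa$ to an
injection, one matrix serves both parities, and the argument reaches $\ell=n$. The larger range is
needed to recover \eqref{eq:old}.

Several other ingredients are borrowed. Kikuchi matrices are from \cite{WAM19,Has20}. The
Cauchy--Schwarz step is the usual one for odd arity \cite{CGL07,AOW15,BM16}. Grouping edges and
discarding parts of the matrix that have high degree follow \cite{GKM22,HKM23}. Rademacher averages of
SoS relaxations were studied in \cite{BM16}, and encoding a walk by the types of its steps goes back to
\cite{FK81}.

In other related work, d'Orsi and Trevisan \cite{dT23} obtained polynomial-time refutation at odd arity
$k$ with $O(n^{k/2})$ constraints. Kothari \cite{Kot26} proved a spectral approximation theorem for
Kikuchi graphs of random even-uniform hypergraphs, with a logarithmic loss. Arvanitakis, Chatziafratis,
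Luo and Makarychev \cite{ACLM26} refute ordering, phylogenetic and ordinary CSPs, and also prove a
repair theorem for almost independent distributions. Anderson, Manohar and Xu \cite{AMX26} combine search
and refutation using global correlation rounding.

\paragraph{Organization}
Section~\ref{sec:tech} outlines the proof and Section~\ref{sec:prelim} fixes definitions.
Section~\ref{sec:sos} derives both theorems from a deviation bound. Section~\ref{sec:dev} reduces that
bound to the norm of a matrix, which is estimated in Section~\ref{sec:norm}.

\section{Techniques}\label{sec:tech}

\subsection{SoS Refutation: Sampling a Polynomial}

For each $\nu$, linear programming duality bounds the relations from above by degree-$t$ polynomials
whose average under $\nu^k$ is at most $\opt_t(\rho)$. These bounds hold pointwise, so we may use any
$\nu$ we like. We read the values of a few random variables and let $\nu$ be their empirical
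distribution. By exchangeability, the values of $k$ further random variables then look like a sample
from $\nu^k$. This replaces both the correlation rounding and the repair theorem. It remains to show
that a degree-$t$ polynomial has nearly the same average over the constraints as over all $k$-tuples.

\subsection{Deviation Bound: One Matrix for Both Parities}

Symmetrization supplies the random signs that literals would have supplied, and we upgrade the signs to
complex phases. We then pair up constraints that share a \emph{center}. For odd $t$ the center contains
the leftover variable. For even $t$ it is only a random color. From this point on, parity plays no role.

In the trace of the resulting matrix, the phases force each edge to be crossed equally often in its two
directions. So half of all crossings go against the first crossing of their edge. Such a crossing must
remove from the current $\ell$-set a particular variable that the first crossing inserted. These
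variables are distinct for distinct edges, apart from rare collisions. Half of the steps therefore have
about $\ell$ choices, however long the walk is. This is why no logarithm appears.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $f\lesssim_t g$ for $f\le O_t(g)$, and $\spec{M}$ for the spectral norm. Logarithms are
natural. The set of $k$-tuples of distinct elements of $V=[n]$ is $V^{\underline k}$, and
$n^{\underline k}$ is its size. The empirical distribution of a tuple $X$ over $D$ is $\nu_X$. For
$y\in\{\pm1\}^n$ and a set or tuple $A$ of indices, $y_A\coloneqq\prod_{v\in A}y_v$.

We use the Efron--Stein inequality \cite[Theorem 3.1]{BLM13}: if $Z$ is a square-integrable function of
independent random variables, and $Z^{(j)}$ is its value after resampling the $j$-th one, then
$\Var Z\le\frac12\sum_j\E(Z-Z^{(j)})^2$.

\subsection{CSP}

A $k$-CSP consists of a finite domain $D$ and a family $\cR$ of subsets of $D^k$. An instance $\cI$ is a
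nonempty multiset $\cC$ of constraints $(\sigma,R)\in V^{\underline k}\times\cR$. For $x\in D^V$, let
$x_\sigma\coloneqq(x_{\sigma(1)},\dots,x_{\sigma(k)})$. Then $\Val_\cI(x)$ is the fraction of constraints
with $x_\sigma\in R$, and $\opt(\cI)\coloneqq\max_x\Val_\cI(x)$.

\begin{definition}[$\rho$-random instance]
Each $k$-subset of $V$ independently carries a constraint with probability $m/\binom nk$. Its scope
$\sigma$ is a uniformly random ordering of the subset, and its relation is drawn independently from
$\rho$.
\end{definition}

The proofs also apply to $m$ constraints drawn independently with replacement.

\subsection{Pseudo-Expectations}

A function on $D^V$ has \emph{degree} at most $d$ if it is a sum of functions of at most $d$ variables
each. Equivalently, it is a polynomial of degree at most $d$ in the indicators $\one[x_v=a]$. A
\emph{pseudo-expectation of degree $d$} is a linear functional $\pE$ on these functions with $\pE1=1$
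and $\pE h^2\ge0$ for all $h$ of degree at most $d/2$.

An indicator equals its own square, and this has two standard consequences. First, $\pE$ defines
consistent \emph{local distributions} on all tuples of at most $d/2$ variables. Second, if $U$ is a tuple
of $s\le d/2$ variables and the event $x_U=\alpha$ has positive probability, then
$h\mapsto\pE[\one[x_U=\alpha]\,h]/\pE\one[x_U=\alpha]$ is a pseudo-expectation of degree $d-2s$. We say
that it is obtained by \emph{conditioning} on $x_U=\alpha$.

Now take the domain $\{\pm1\}$, fix $\ell$, and extend $\pE$ linearly to complex coefficients. Define
the seminorm
\[ \sos{P}\coloneqq\max\{|\pE P|:\pE\text{ is a pseudo-expectation of degree }2\ell\} \]
on polynomials of degree at most $2\ell$. Positivity gives the Cauchy--Schwarz inequality
$|\pE h_1h_2|^2\le\pE|h_1|^2\,\pE|h_2|^2$ for $h_1,h_2$ of degree at most $\ell$. In particular,
$\sos{y_A}\le1$ for $|A|\le2\ell$. The matrix $(\pE y_Sy_{S'})$, indexed by $\ell$-subsets of $[n]$, is
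positive semidefinite with unit diagonal. Hence every Hermitian $M$ satisfies
\begin{equation}\label{eq:spectral}
 \sos{\sum_{S,S'}M[S,S']\,y_Sy_{S'}}\le\binom n\ell\spec{M}.
\end{equation}

\section{Sum-of-Squares Refutation}\label{sec:sos}

The randomness of the instance enters only through the following theorem, which we prove in
Sections~\ref{sec:dev} and~\ref{sec:norm}.

\begin{theorem}[Deviation bound]\label{thm:dev}
Let $2\le t\le\ell\le n/2$, $C\ge2$ and $m\ge C\ell(n/\ell)^{t/2}$. Let $(G_j)$ be finitely many
independent random polynomials on $\{\pm1\}^n$, each equal to $0$ or to a monomial $y_A$ with $|A|=t$.
Suppose $\sum_j\Pr[G_j=y_A]\le m/n^t$ for every $A$. Then $Z\coloneqq\sos{\sum_j(G_j-\E G_j)}$
satisfies
\[ \E Z\lesssim_t(C^{-1/12}+n^{-1/2})\,m\qquad\text{and}\qquad\Var Z\le4m. \]
\end{theorem}

\subsection{Dominating Polynomials}

A \emph{test function} on $D^k$ has the form $\alpha\mapsto\prod_{i\in Q}\chi_i(\alpha_i)$, where
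$Q\in\binom{[k]}t$ and $\chi_i:D\to\{\pm1\}$. Since $\pm1$-valued functions span $\R^D$, test functions
span the functions of degree at most $t$.

\begin{lemma}\label{lem:dual}
There is $B=B(k,|D|)$ such that for every $R\subseteq D^k$ and every distribution $\nu$ on $D$, some
$q_{R,\nu}:D^k\to\R$ satisfies:
\begin{enumerate}
 \item $q_{R,\nu}\ge\one_R$ pointwise;
 \item $\E_{\nu^k}q_{R,\nu}=\max\{\mu(R):\mu\text{ is $t$-wise $\nu$-independent}\}$;
 \item $q_{R,\nu}$ is a linear combination of test functions whose coefficients have absolute values
  summing to at most $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonnegative $\mu$ is a $t$-wise $\nu$-independent distribution exactly when
$\sum_\alpha\mu(\alpha)q(\alpha)=\E_{\nu^k}q$ for all $q$ of degree at most $t$. So the maximum in
item~2 is a linear program, which is feasible and bounded. Its dual minimizes $\E_{\nu^k}q$ over the
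polyhedron $\{q:\deg q\le t,\ q\ge\one_R\}$. This polyhedron contains no line, so the minimum is
attained at a vertex, which we call $q_{R,\nu}$. The polyhedron does not depend on $\nu$. Thus only
finitely many vertices occur over all $R$, $t$ and $\nu$, and fixing an expansion of each gives $B$.
\end{proof}

Put $q_\nu\coloneqq\E_{R\sim\rho}q_{R,\nu}$. Then
\begin{equation}\label{eq:qnu}
 |q_\nu|\le B\qquad\text{and}\qquad\max_\nu\E_{\nu^k}q_\nu=\opt_t(\rho).
\end{equation}
For $R\in\cR$ and $Q\in\binom{[k]}t$, define a polynomial in $tn$ Boolean variables
$(y_{i,v})_{i\in Q,v\in V}$ by
\[
 \Dev_{R,Q}\coloneqq\frac1m\sum_{\sigma:(\sigma,R)\in\cC}\ \prod_{i\in Q}y_{i,\sigma(i)}
 \;-\;\rho(R)\E_{\sigma\in V^{\underline k}}\prod_{i\in Q}y_{i,\sigma(i)}.
\]
For $t\le\ell\le n$, the \emph{slack} of the instance is
\[ \eta\coloneqq\Bigl|1-\frac{|\cC|}m\Bigr|+B\sum_{R\in\cR}\max_Q\sos{\Dev_{R,Q}}. \]

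\begin{lemma}\label{lem:slack}
\begin{enumerate}
 \item For every instance, every $\nu$ and every pseudo-expectation of degree at least $2\ell+2k$,
  \[ \pE\Val_\cI(x)\le\E_{\sigma\in V^{\underline k}}\pE q_\nu(x_\sigma)+\eta. \]
 \item If \eqref{eq:density} holds with $C\ge2$, then a $\rho$-random instance has
  $\eta\lesssim_{k,|D|}C^{-1/12}+n^{-1/4}$ with probability $1-o_n(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For any test function, the substitution $y_{i,v}=\chi_i(x_v)$ turns $\pE$ into a Boolean
pseudo-expectation of the same degree. Items 1 and 3 of Lemma~\ref{lem:dual} therefore give
\[
 \frac{|\cC|}m\pE\Val_\cI(x)\le\frac1m\sum_{(\sigma,R)\in\cC}\pE q_{R,\nu}(x_\sigma)
 \le\E_{\sigma\in V^{\underline k}}\pE q_\nu(x_\sigma)+B\sum_R\max_Q\sos{\Dev_{R,Q}}.
\]
Since $0\le\pE\Val_\cI(x)\le1$, removing the factor $|\cC|/m$ costs at most $|1-|\cC|/m|$.

(2) Fix $R$ and $Q$. Let $j$ range over the $k$-subsets of $V$, or over the $m$ draws in the model with
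replacement. Put $G_j=\prod_{i\in Q}y_{i,\sigma(i)}$ if $j$ yields a constraint $(\sigma,R)$, and $G_j=0$
otherwise. Then $m\Dev_{R,Q}=\sum_j(G_j-\E G_j)$. Each monomial occurs at most
$m/n^{\underline t}=m'/(tn)^t$ times in expectation, where $t^tm\le m'\le(3t)^tm$. So
Theorem~\ref{thm:dev} applies with $tn$ and $m'$ in place of $n$ and $m$. By Chebyshev's inequality,
except with probability $O_t(m^{-1/2})$,
\[ \sos{\Dev_{R,Q}}\lesssim_tC^{-1/12}+n^{-1/2}+m^{-1/4}\qquad\text{and}\qquad
   \bigl|1-|\cC|/m\bigr|\le m^{-1/4}. \]
Finally, $m\ge n$ and there are $O_{k,|D|}(1)$ pairs $(R,Q)$.
\end{proof}

\subsection{Independence via Sampling}

\begin{lemma}\label{lem:sample}
Let $s\ge k$ and let $\pE$ have degree at least $4s$. Choose $U\in V^s$ and $\sigma\in V^{\underline k}$
uniformly and independently, and draw $(X,Y)\in D^s\times D^k$ from the local distribution on
$(U,\sigma)$. Given $X$, draw $Y^*$ from $\nu_X^k$. Then the total variation distance between $(X,Y)$
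and $(X,Y^*)$ is at most
\[ k^2/n+k^2/s+k\sqrt{|D|/s}. \]
\end{lemma}

\begin{proof}
Draw $(X,X')\in D^s\times D^s$ from the local distribution on $2s$ independent uniform variables. This
sequence is exchangeable. The law of $(X,Y)$ is within $k^2/n$ of the law of
$(X,X'_{i_1},\dots,X'_{i_k})$, for any distinct indices $i_1,\dots,i_k$. Choosing the indices
independently and uniformly from $[s]$ changes the law by at most $k^2/s$, and makes the last $k$
entries a sample from $\nu_{X'}^k$.

It remains to replace $\nu_{X'}$ by $\nu_X$. Any two entries of $(X,X')$ agree with the same probability
$\tau$, so
\[ \E\|\nu_X-\nu_{X'}\|_2^2=\frac{2s+2s(s-1)\tau-2s^2\tau}{s^2}\le\frac2s. \]
The replacement therefore costs at most $\frac k2\E\|\nu_X-\nu_{X'}\|_1\le k\sqrt{|D|/s}$.
\end{proof}

\subsection{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Increasing $\ell$ weakens \eqref{eq:density}, so we may assume $\ell\ge t$ at the cost of adding $2t$ to
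$K$. Choose $s\ge k$ with $2B(k^2/s+k\sqrt{|D|/s})\le\eps/3$, and put $K=4s+2k$. By
Lemma~\ref{lem:slack}(2), we can choose $C$ so that $\eta\le\eps/3$ with probability $1-o_n(1)$. Fix such
an instance and a pseudo-expectation of degree $K+2\ell$.

For $U\in V^s$ and $\alpha\in D^s$ of positive probability, condition on $x_U=\alpha$ and apply
Lemma~\ref{lem:slack}(1) with $\nu=\nu_\alpha$. Average over uniform $U$ and over $\alpha$ drawn from the
local distribution on $U$. In the notation of Lemma~\ref{lem:sample}, this gives
\[
 \pE\Val_\cI(x)\le\E q_{\nu_X}(Y)+\eta
 \le\E q_{\nu_X}(Y^*)+\frac{2\eps}3+\frac{2Bk^2}n\le\opt_t(\rho)+\eps
\]
for large $n$. The last two inequalities use \eqref{eq:qnu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Evaluation at an assignment $x$ is a pseudo-expectation of every degree. For uniform
$\sigma\in V^{\underline k}$, the law of $x_\sigma$ is within $k^2/n$ of $\nu_x^k$. So
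Lemma~\ref{lem:slack}(1) with $\nu=\nu_x$ gives $\Val_\cI(x)\le\opt_t(\rho)+\eta+2Bk^2/n$.

Each seminorm in $\eta$ is computed by two semidefinite programs of size $n^{O(\ell)}$. Their feasible
region is bounded and has the uniform distribution, whose moment matrix is the identity, as an interior
point. We can thus compute an upper estimate $\eta'$ of $\eta+2Bk^2/n$, with error at most $1/n$, in the
stated time. Lemma~\ref{lem:slack}(2) finishes the proof.
\end{proof}

If a numerical bound is wanted, $\opt_t(\rho)$ can be approximated within $\eps$ on a grid of
$O_{k,|D|}(\eps^{-|D|})$ marginals. Indeed, $\nu\mapsto\E_{\nu^k}q_\nu$ is a minimum of
$O_{k,|D|}(1)$-Lipschitz functions.

\section{Deviation Bound via a Kikuchi Matrix}\label{sec:dev}

In this section we prove Theorem~\ref{thm:dev}, deferring one norm bound to Section~\ref{sec:norm}.

\subsection{Random Phases and Centers}

Resampling $G_j$ changes $Z$ by at most $2$, and only if one of the two copies is nonzero. Since
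$\sum_j\Pr[G_j\ne0]\le m$, the Efron--Stein inequality gives $\Var Z\le4m$.

For the expectation, let $G'_j$ be independent copies of the $G_j$. Let the $\omega_j$ be independent and
uniform on the complex unit circle, and let $\xi_j$ be the sign of the real part of $\omega_j$. Then
$\E[\omega_j\mid\xi_j]=\frac2\pi\xi_j$, so Jensen's inequality and symmetry give
\begin{equation}\label{eq:sym}
 \E Z\le\E\sos{\sum_j\xi_j(G_j-G'_j)}\le2\E\sos{\sum_j\xi_jG_j}\le\pi\E\sos{\sum_j\omega_jG_j}.
\end{equation}

\paragraph{Parameters}
Put $r=\lfloor t/2\rfloor$, $\theta=\ell/n$, $L=C^{1/6}$ and $W_0=n^{t-2r}\in\{1,n\}$. Define
\[
 g\coloneqq\Bigl\lceil\frac{\theta^rm}{LW_0}\Bigr\rceil,\qquad W\coloneqq gW_0,\qquad
 \lambda\coloneqq\frac{\theta^rm}W,\qquad\Lambda\coloneqq W\lambda^2.
\]
Here $W$ will be the number of centers, and $\Lambda$ the scale of the degrees in the Kikuchi graph. We
have
\begin{equation}\label{eq:param}
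 \lambda\le L,\qquad W\le2m/L,\qquad\Lambda\ge C\ell/2\ge\max(\ell,L).
\end{equation}
The first inequality is immediate. The second follows from $W\le W_0+\theta^rm/L$ and $m\ge Cn$. For the
third, the hypothesis on $m$ says that $\theta^rm\ge C\ell$ for even $t$ and $\theta^rm\ge C\sqrt{\ell n}$
for odd $t$. In both cases,
\[ \frac1\Lambda=\frac W{(\theta^rm)^2}\le\frac{W_0}{(\theta^rm)^2}+\frac1{\theta^rm}\le\frac2{C\ell}. \]

\paragraph{Edges}
Give each index $j$ an independent uniform color in $[g]$. An \emph{edge} is a triple $e=(j,A,\gamma)$
consisting of an index, a $t$-subset of $[n]$ and a color. List $A$ in increasing order. Its first $r$
elements and its next $r$ elements are the two \emph{sides} $a_e$ and $b_e$. The \emph{center} $c_e$ is
$\gamma$ if $t$ is even, and $(v,\gamma)$ if $t$ is odd and $v$ is the last element of $A$. For a center
$c$, put $y_c=1$ in the first case and $y_c=y_v$ in the second. There are $W$ centers.

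Let $H$ be the random set of edges $(j,A,\gamma)$ such that $G_j=y_A$ and $j$ has color $\gamma$. The
\emph{weight} of an edge is $w(e)\coloneqq\Pr[e\in H]$. We need only two facts about $H$.
\begin{enumerate}
 \item[(H1)] Every set $F$ of edges satisfies $\Pr[F\subseteq H]\le w(F)\coloneqq\prod_{e\in F}w(e)$.
 \item[(H2)] The edges with given sides and center have total weight at most $m/(n^{2r}W)$.
\end{enumerate}
The first holds because different indices are independent and each index contributes at most one edge.
The second is the hypothesis of Theorem~\ref{thm:dev}.

Attach independent uniform phases $\omega_e$ to the edges. Then $\sum_j\omega_jG_j$ has the same law as
\[ P\coloneqq\sum_cy_cP_c,\qquad\text{where}\quad P_c\coloneqq\sum_{e\in H:\,c_e=c}\omega_e\,y_{a_e}y_{b_e}. \]
By Cauchy--Schwarz, $|\pE P|^2\le W\sum_c|\pE y_cP_c|^2\le W\pE\sum_c|P_c|^2$. Therefore
\begin{equation}\label{eq:cs}
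 \sos{P}^2\le W\sos{\sum_{e,f\in H:\,c_e=c_f}\omega_e\overline{\omega_f}\;y_{a_e}y_{b_e}y_{a_f}y_{b_f}}.
\end{equation}

\subsection{The Matrix}

\begin{definition}[Move]
Let $e$ and $f$ be edges with the same center whose four sides are pairwise disjoint. Let
$T\subseteq[n]$ have size $\ell-2r$ and avoid all four sides. Put
\[ S=T\cup a_e\cup b_f,\qquad S'=T\cup b_e\cup a_f. \]
We call $(S,e,f,S')$ a \emph{move} with center $c_e$. It crosses $e$ \emph{forward} and $f$
\emph{backward}. It is a move \emph{of $H$} if $e,f\in H$.
\end{definition}

Every move satisfies $y_Sy_{S'}=y_{a_e}y_{b_e}y_{a_f}y_{b_f}$, and its reverse $(S',f,e,S)$ is also a
move. Each pair $(e,f)$ as in the definition belongs to exactly $\Gamma\coloneqq\binom{n-4r}{\ell-2r}$
moves. Since $2r\le\ell\le n/2$,
\begin{equation}\label{eq:gamma}
 \Gamma\Big/\binom n\ell
 =\frac{\ell^{\underline{2r}}\,(n-\ell)^{\underline{2r}}}{n^{\underline{4r}}}\gtrsim_t\theta^{2r}.
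\end{equation}

An edge is \emph{available} at an $\ell$-set $S$ if one of its sides lies in $S$. By (H2), the edges with
a given center and with $a_e\subseteq S$ have total weight at most
$\ell^rn^r\cdot m/(n^{2r}W)=\lambda$. The same holds for $b_e$. For a set $F$ of edges, let $d_F(S,c)$
be the number of edges of $F$ that have center $c$ and are available at $S$.

\begin{definition}[Light]
The pair $(S,c)$ is \emph{light for $F$} if
\[
 d_F(S,c)\le L^2\qquad\text{and}\qquad
 \Phi_F(S)\coloneqq\sum_{c'}d_F(S,c')\bigl(d_F(S,c')-1+\lambda\bigr)\le L^2\Lambda.
\]
\end{definition}

A pair that is light for $F$ is light for every subset of $F$. We \emph{keep} a move $(S,e,f,S')$ of $H$
if both $(S,c_e)$ and $(S',c_e)$ are light for $H$, and we \emph{discard} it otherwise. Define a matrix
indexed by $\ell$-sets by
\[ M[S,S']\coloneqq\sum_{\text{kept moves }(S,e,f,S')}\omega_e\overline{\omega_f}. \]
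A move is kept exactly when its reverse is kept, so $M$ is Hermitian.

\begin{lemma}\label{lem:prune}
The expected number of discarded moves is at most $44\,\Gamma m^2/(LW)$.
\end{lemma}

\begin{proof}
Fix a move $(S,e,f,S')$ with center $c$. For each center, the edges available at $S$ have total weight at
most $2\lambda$. By (H1) and \eqref{eq:param},
\[ \E\bigl[\one[e,f\in H]\,d_H(S,c)\bigr]\le w(e)w(f)\,(2+2\lambda)\le4L\,w(e)w(f). \]
The sum $\sum_{c'}d_H(S,c')(d_H(S,c')-1)$ counts ordered pairs of distinct available edges with a common
center. Split these pairs according to whether they contain two, one or none of $e$ and $f$. Adding the
contribution of $\lambda\sum_{c'}d_H(S,c')$, we get
\[
 \E\bigl[\one[e,f\in H]\,\Phi_H(S)\bigr]
 \le w(e)w(f)\bigl(2+8\lambda+4W\lambda^2+\lambda(2+2W\lambda)\bigr)\le18\Lambda\,w(e)w(f).
\]
The same bounds hold at $S'$. By Markov's inequality, the probability that the move belongs to $H$ and is
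discarded is at most $2(4/L+18/L^2)w(e)w(f)\le44\,w(e)w(f)/L$. By (H2), the sum of $w(e)w(f)$ over all
moves is at most $\Gamma m^2/W$.
\end{proof}

The next lemma is proved in Section~\ref{sec:norm}.

\begin{lemma}[Norm bound]\label{lem:norm}
$\E\spec{M}\lesssim_tL^2\sqrt{\ell\Lambda}$.
\end{lemma}

\subsection{Completing the Deviation Bound}

\begin{proof}[Proof of Theorem~\ref{thm:dev}]
Consider the sum in \eqref{eq:cs}. By (H1) and (H2), the expected number of terms with $e=f$ is at most
$m$. The expected number of other terms whose sides are not pairwise disjoint is at most
$4r^2m^2/(nW)$. Write each remaining term as the average of
$\omega_e\overline{\omega_f}\,y_Sy_{S'}$ over its $\Gamma$ moves.

Apply \eqref{eq:spectral} to the kept moves, and bound every other monomial by $1$. With
\eqref{eq:gamma} and Lemmas~\ref{lem:prune} and~\ref{lem:norm}, this gives
\[
 \E\sos{P}^2\lesssim_tWm+\frac{m^2}n+\frac{m^2}L+W\theta^{-2r}L^2\sqrt{\ell\Lambda}.
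\]
Since $W\theta^{-2r}=m^2/\Lambda$, the last term equals $m^2L^2\sqrt{\ell/\Lambda}$. By \eqref{eq:param}
and $C=L^6$, the first and last terms are both $O(m^2/L)$. Thus
$\E\sos{P}\lesssim_t(L^{-1/2}+n^{-1/2})m$, and \eqref{eq:sym} completes the proof.
\end{proof}

\section{Spectral Norm Bound}\label{sec:norm}

We prove Lemma~\ref{lem:norm} by the trace method. Set
\[ p\coloneqq\Bigl\lceil\frac\ell4\log\frac3\theta\Bigr\rceil,\qquad\beta\coloneqq\frac{\ell+4rp}n. \]
Then $\beta\lesssim_t\theta\log(3/\theta)$ and $\exp(2p/\ell)\lesssim\theta^{-1/2}$. Consequently,
\begin{equation}\label{eq:p}
 \binom n\ell\le(3/\theta)^\ell\le\exp(4p)\qquad\text{and}\qquad\beta\exp(2p/\ell)\lesssim_t1.
\end{equation}

\subsection{Trace Walks}

A \emph{walk} is a sequence of $2p$ moves $(S_{i-1},e_i,f_i,S_i)$, which we call its \emph{steps}. Let
$F_i$ be the set of edges used in the first $i$ steps. The walk is \emph{balanced} if it crosses each
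edge forward as often as backward. It is \emph{admissible} if $(S_{i-1},c_{e_i})$ is light for $F_{i-1}$
for every $i$. Neither property refers to $H$.

Expand $\Tr M^{2p}$ as a sum over closed walks of kept moves. Averaging over the phases gives $1$ for a
balanced walk and $0$ for any other. A walk of kept moves has $F_{2p}\subseteq H$, and is therefore
admissible. By (H1),
\begin{equation}\label{eq:trace}
 \E\Tr M^{2p}\le\sum_{\text{balanced admissible walks}}w(F_{2p}).
\end{equation}

The first crossing of an edge removes one of its sides from the current set and inserts the other. The
\emph{head} of the edge is the first variable of the inserted side. We give each crossing in step $i$
one of four types.
\begin{itemize}
 \item \emph{Fresh}: the edge is not in $F_{i-1}$, and its head is not in $S_0\cup\dots\cup S_{i-1}$.
 \item \emph{Collision}: the edge is not in $F_{i-1}$, and its head is in $S_0\cup\dots\cup S_{i-1}$.
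 \item \emph{Repeat}: the edge is in $F_{i-1}$, and is crossed in the direction of its first crossing.
 \item \emph{Return}: the edge is in $F_{i-1}$, and is crossed in the opposite direction.
\end{itemize}
The \emph{pattern} of a walk lists the types of its $4p$ crossings. In a balanced walk exactly $2p$
crossings are returns, so at least $p$ steps contain a return.

\subsection{Bounding One Step}

\begin{claim}\label{claim:step}
Fix a pattern with $\kappa$ collisions, of which $\kappa_i$ occur in step $i$. Fix $S_0$ and the first
$i-1$ steps of an admissible walk with this pattern. Sum $w(F_i\setminus F_{i-1})$ over all choices of
step $i$ that respect the pattern and admissibility. The result is at most
\[
 L^2(\ell+\kappa)\beta^{\kappa_i}\quad\text{if step $i$ contains a return,}\qquad
 L^2\Lambda\beta^{\kappa_i}\quad\text{otherwise.}
\]
\end{claim}

\begin{proof}
Write $S=S_{i-1}$ and $F=F_{i-1}$. The step is determined by its two edges. Suppose first that its center
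$c$ is given, and consider one of the two crossings.
\begin{itemize}
 \item For a fresh crossing, the possible edges have total weight at most $\lambda$.
 \item For a collision, they have total weight at most $\beta\lambda$. This follows from (H2), since the
  head must be one of at most $\ell+4rp=\beta n$ variables already visited.
 \item For a repeat or a return, there are at most $d_F(S,c)$ possible edges.
\end{itemize}

\emph{Steps with a return.} The return removes the side that was inserted by the first crossing of its
edge, so the head of that edge lies in $S$. Edges whose first crossing was fresh have distinct heads: a
head is visited as soon as it is inserted, and the two sides inserted in one step are disjoint. Hence at
most $\ell+\kappa$ edges of $F$ have their head in $S$. Choosing one of them fixes $c$, and
admissibility requires $d_F(S,c)\le L^2$. As $\lambda\le L^2$ also, the other crossing contributes at
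most $L^2\beta^{\kappa_i}$.

\emph{Steps without a return.} We sum over $c$. Apart from the factor $\beta^{\kappa_i}$, the total is at
most
\[
 W\lambda^2=\Lambda,\qquad\lambda\sum_cd_F(S,c),\qquad\text{or}\qquad
 \sum_cd_F(S,c)\bigl(d_F(S,c)-1\bigr),
\]
according to whether the step has zero, one or two repeats. The last two quantities are at most
$\Phi_F(S)$, which is at most $L^2\Lambda$ by admissibility.
\end{proof}

\subsection{Wrapping Up}

\begin{proof}[Proof of Lemma~\ref{lem:norm}]
Fix $S_0$ and the pattern of a balanced walk. Suppose it has $\kappa\le4p$ collisions, and $u\ge p$ steps
that contain a return. Apply Claim~\ref{claim:step} to steps $2p,2p-1,\dots,1$ in turn. The walks with
this start and this pattern contribute to \eqref{eq:trace} at most
\[
 L^{4p}\beta^\kappa(\ell+\kappa)^u\Lambda^{2p-u}
 \le L^{4p}(\ell\Lambda)^p\bigl(\beta\exp(2p/\ell)\bigr)^\kappa.
\]
Here we used $\ell\le\Lambda$ and $(1+\kappa/\ell)^u\le\exp(2p\kappa/\ell)$. By \eqref{eq:p}, the last
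factor is $O_t(1)^p$ and there are at most $\exp(4p)$ choices of $S_0$. There are at most $4^{4p}$
patterns. Therefore
\[ \E\spec{M}\le\bigl(\E\Tr M^{2p}\bigr)^{1/(2p)}\lesssim_tL^2\sqrt{\ell\Lambda}.\qedhere \]
\end{proof}

\end{document}
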